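\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\tvr}{\widetilde{\varrho}}
\newcommand{\tvt}{\widetilde{\vartheta}}
\newcommand{\tvu}{\widetilde{\mathbf{u}}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\ts}{\widetilde{s}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\hu}{\widehat{\mathbf{u}}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\hP}{\widehat{\Pi}}
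\newcommand{\hD}{\widehat{D}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intQ}[1]{\int_0^T\!\!\int_\Omega #1 \dx\dt}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Stability of composite rarefaction--contact waves in the vanishing dissipation limit of the Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of the Navier--Stokes--Fourier system in two and three space dimensions whose initial data approach planar Riemann data without tangential slip. If the corresponding solution of the Euler system contains neither a shock nor a vacuum, we prove convergence to it in the energy norm, uniformly in time and with a H\"older estimate. The two rarefaction waves and the contact discontinuity may have any strength, and the equation of state is not adapted to the wave. The heat conductivity is required to vanish much faster than the viscosity.
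\end{abstract}

{\bf Keywords:} Navier--Stokes--Fourier system, vanishing dissipation limit, Riemann problem, rarefaction wave, contact discontinuity, minimum entropy principle.

\section{Introduction}
\label{I}

Two elementary waves of gas dynamics are known to be stable in the vanishing dissipation limit of multidimensional weak solutions, under perturbations that are small only in energy. Feireisl and Neves \cite{FeNe} treated the planar rarefaction wave. Kang, Vasseur, and Wang \cite{KVW} and Faile, Lacroix-Violet, and Vasseur \cite{FLV} treated the contact discontinuity. Both patterns come from exceptional Riemann data: the entropy must not jump in the first case, and the pressure and velocity must not jump in the second. Here we prove stability of their superposition, with no restriction on the amplitudes. This covers all one--dimensional Riemann solutions free of shocks and vacuum, and hence an open set of Riemann data.

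\subsection{Navier--Stokes--Fourier system}

Let $\vr$, $\vt$, $\vu$ denote the density, the temperature, and the velocity of a gas in dimension $d = 2,3$. We write the \emph{Navier--Stokes--Fourier (NSF) system} in terms of the entropy $s$:
\begin{align}
\partial_t \vr + \Div (\vr \vu) &= 0, \label{I1}\\
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \Grad p &= \nu\, \Div \mathbb{S}, \label{I2}\\
\partial_t (\vr s) + \Div (\vr s \vu) - \kappa\, \Div \Big( \frac{K(\vt) \Grad \vt}{\vt} \Big) &= \frac{\nu}{\vt} \mathbb{S} : \Grad \vu + \kappa \frac{K(\vt) |\Grad \vt|^2}{\vt^2}, \label{I3}
\end{align}
where
\begin{equation} \label{I4}
\mathbb{S} = \mu(\vt) \Big( \Grad \vu + \Grad^t \vu - \frac{2}{d} \Div \vu\, \mathbb{I} \Big) + \eta(\vt) \Div \vu\, \mathbb{I}.
\end{equation}
The small parameters $\nu > 0$ and $\kappa > 0$ measure the viscosity and the heat conductivity.

\subsection{Shock--free planar Riemann solutions}
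\label{RS}

The pressure and internal energy of the limit gas will satisfy $p = (\gamma - 1) \vr e$, $\gamma > 1$. Smooth solutions of the Euler system then obey
\begin{equation} \label{I5}
\partial_t \vr + \Div (\vr \vu) = 0, \quad \vr (\partial_t + \vu \cdot \Grad) \vu + \Grad p = 0, \quad (\partial_t + \vu \cdot \Grad) p + \gamma p\, \Div \vu = 0,
\end{equation}
and the speed of sound is $c = \sqrt{\gamma p/\vr}$. Consider the constant states $(\vr_L, u_L \mathbf{e}_1, p_L)$ for $x_1 < 0$ and $(\vr_R, u_R \mathbf{e}_1, p_R)$ for $x_1 > 0$. The self--similar solution of this Riemann problem has no shock and no vacuum exactly when there are $u_* \in R$ and $0 < p_* \leq \min \{ p_L, p_R \}$ with
\begin{equation} \label{I6}
u_* = u_L + \frac{2 c_L}{\gamma - 1} \Big( 1 - \Big( \frac{p_*}{p_L} \Big)^{\frac{\gamma - 1}{2 \gamma}} \Big) = u_R - \frac{2 c_R}{\gamma - 1} \Big( 1 - \Big( \frac{p_*}{p_R} \Big)^{\frac{\gamma - 1}{2 \gamma}} \Big),
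\end{equation}
see Chang and Hsiao \cite{CH}. It then consists of a left rarefaction wave, a contact discontinuity at $x_1 = u_* t$, and a right rarefaction wave. Any of the three may be absent. The entropy is constant on each side of the contact. The velocity and pressure equal $u_*$ and $p_*$ between the two fans, and the pressure is at least $p_*$ everywhere. All wave speeds and fluid velocities are bounded by
\[
V = \max \{ |u_L| + c_L,\ |u_R| + c_R \}.
\]

\subsection{Stability of composite waves}

Theorem \ref{MT} below bounds the relative energy of an arbitrary weak solution of the NSF system with respect to such a profile. The bound involves only the $L^1$ distance of the initial data and the small parameters. Nothing is assumed about derivatives of the data, their rate of convergence, or pointwise bounds for the solutions.

We compare this with what is known. For the Euler system itself, multidimensional uniqueness of rarefaction waves is due to Chen and Chen \cite{CC} and Feireisl, Kreml, and Vasseur \cite{FKV}. For the NSF system, Huang, Jiang, and Wang \cite{HJW} obtained the limit to a composite wave of small amplitude in one space dimension. Special smooth solutions converging to a single planar wave in three dimensions are constructed in \cite{LWW}, see also \cite{CD3}. Among the results on weak solutions, \cite{FeNe} uses an equation of state (EOS) that becomes degenerate precisely at the entropy of the given wave. The papers \cite{KVW}, \cite{FLV} concern profiles with constant velocity and pressure, and a pressure growing like $\vr^\gamma$ with $\gamma > 2$. In \cite{FLV}, the limit $\kappa \to 0$ is taken first.

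The two known arguments cannot simply be added together. The gradients in a fan are of order $1/t$, so Gronwall's lemma is not available there. On the other hand, a weak solution may carry fluid from one side of the contact into the fan on the other side. Such fluid has the wrong density and feels a buoyancy force of order $1/t$. Its work must be compensated exactly.

Our proof has three ingredients:
\begin{itemize}
\item A relative energy with a weight for the misplaced fluid. The weight vanishes near the contact and turns the singular terms in each fan into a perfect square of the good sign, see \eqref{R7}. It is built from two generalized entropies of Harten's family \cite{Ha}. The idea of transporting the reference entropy by the velocity of the weak solution is taken from \cite{KVW}, \cite{FLV}.
\item A lower bound for the entropy along particle paths in the limit $\kappa \to 0$, in the spirit of Tadmor's minimum principle \cite{Ta}. Because of radiation, the entropy lies only in $L^{4/3}$, outside the range of DiPerna and Lions \cite{DL}. Lemma \ref{CL} provides the required comparison principle.
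\item An estimate of the amount of fluid crossing the contact, which yields strong convergence.
\end{itemize}

The result has three limitations. First, $\kappa$ must be small in terms of the other parameters, and the threshold is not explicit. Thus Theorem \ref{MT} does not contain the theorem of \cite{FeNe}, where $\kappa = \nu$. Second, for $d = 3$ and $\gamma < 9/5$, or $d=2$ and $\gamma < 5/3$, we add a vanishing term $b \vr^2$ to the pressure. Third, shocks and vortex sheets are not covered. For those the Euler system has infinitely many entropy solutions \cite{KKMM}, \cite{KS}, and the selection theorem of Chen, Cheng, Vasseur, and Wang \cite{CCVW} for barotropic shocks needs initial data exponentially close to planar ones.

Section \ref{M} contains the hypotheses and the main theorem. The bounds that are uniform in $\kappa$ are collected in Section \ref{U}, and the limit $\kappa \to 0$ is studied in Section \ref{K}. The relative energy is estimated in Section \ref{R}. Section \ref{P} finishes the proof.

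\section{Basic hypotheses and main result}
\label{M}

\subsection{Constitutive relations}

We consider
\begin{equation} \label{M1}
p = p_M + \frac{a}{3} \vt^4 + b \vr^2, \quad \vr e = \vr e_M + a \vt^4 + b \vr^2, \quad \vr s = \vr s_M + \frac{4a}{3} \vt^3,
\end{equation}
where the radiation coefficient $a > 0$ and the virial coefficient $b \geq 0$ vanish in the limit. The molecular parts are fixed:
\begin{equation} \label{M2}
p_M = (\gamma - 1) \vr e_M = \vt^{\frac{\gamma}{\gamma - 1}} P(Z), \quad s_M = \mathcal{S}(Z), \quad Z = \vr\, \vt^{- \frac{1}{\gamma - 1}}.
\end{equation}
As in the existence theory \cite{FN}, we suppose that $P \in C^1[0, \infty)$ and
\begin{equation} \label{M3}
P(0) = 0, \quad P' > 0 \ \mbox{in}\ [0, \infty), \quad 0 < \frac{\gamma P(Z) - P'(Z) Z}{Z} \leq \mathrm{const}, \quad \lim_{Z \to \infty} \frac{P(Z)}{Z^\gamma} > 0.
\end{equation}
The entropy is determined by Gibbs' relation and is supposed to obey the Third law of thermodynamics,
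\begin{equation} \label{M4}
\mathcal{S}'(Z) = - \frac{1}{\gamma - 1} \frac{\gamma P(Z) - P'(Z) Z}{Z^2}, \quad \lim_{Z \to \infty} \mathcal{S}(Z) = 0.
\end{equation}
These conditions allow the Boyle--Mariotte law $P(Z) = Z$ on any prescribed bounded interval. The transport coefficients are continuous and satisfy, for some $\Lambda \geq 1$ and $\beta \geq 3$,
\begin{equation} \label{M5}
\frac{1}{\Lambda} \leq \frac{\mu(\vt)}{1 + \vt} \leq \Lambda, \quad 0 \leq \frac{\eta(\vt)}{1 + \vt} \leq \Lambda, \quad \frac{1}{\Lambda} \leq \frac{K(\vt)}{1 + \vt^\beta} \leq \Lambda.
\end{equation}
Put $\Gamma = \gamma$ if $b = 0$ and $\Gamma = \max \{ \gamma, 2 \}$ if $b > 0$. We require
\begin{equation} \label{M6}
\Gamma \geq \frac{5}{3} \ \mbox{if}\ d = 2, \qquad \Gamma \geq \frac{9}{5} \ \mbox{if}\ d = 3.
\end{equation}

It is convenient to describe the states of the limit gas by pressure and entropy. The function $\mathcal{S}$ is a decreasing $C^1$ diffeomorphism of $(0, \infty)$. We define $A$ and $\Pi$ by
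\[
A(\mathcal{S}(Z)) = \Big( \frac{P(Z)}{Z^\gamma} \Big)^{\frac{1}{2 \gamma}}, \qquad \Pi(p) = \frac{\gamma}{\gamma - 1} p^{\frac{\gamma - 1}{\gamma}}.
\]
Then $A \in C^1(0, \infty)$, $A' > 0$, and
\begin{equation} \label{M7}
p_M^{1/\gamma} = \vr A(s_M)^2, \qquad e_M + \frac{p_M}{\vr} = A(s_M)^2\, \Pi(p_M).
\end{equation}
The temperature $\Theta(p, \sigma)$ of the state with $p_M = p$, $s_M = \sigma$ is a $C^1$ function on $(0,\infty)^2$. By Gibbs' relation,
\begin{equation} \label{M8}
\Theta(p, \sigma) = \partial_\sigma \big( A(\sigma)^2\, \Pi(p) \big).
\end{equation}

For a reference state $(\tvr, \tvt, \tvu)$ we write $\tp = p_M(\tvr, \tvt)$, $\ts = s_M(\tvr, \tvt)$, $\ta = A(\ts)$. The usual \emph{relative energy} then reads
\begin{equation} \label{M9}
E \Big( \vr, \vt, \vu \,\Big|\, \tvr, \tvt, \tvu \Big) = \frac{1}{2} \vr |\vu - \tvu|^2 + \vr e_M - \vr\, \ta^2\, \Pi(\tp) + \tp - \tvt \vr (s_M - \ts).
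\end{equation}
It is non--negative. For reference states in a compact set, it dominates $|\vr - \tvr|^2 + |\vt - \tvt|^2 + |\vu - \tvu|^2$ when $(\vr, \vt)$ lies in a compact neighborhood of the reference values, and $1 + \vr |\vu|^2 + \vr e_M + \vr s_M$ otherwise, see \cite{FNws}.

\subsection{The limit profile}

We work on the torus $\Omega = (R / 2L \mathbb{Z}) \times \mathbb{T}^{d-1}$, with $x_1 \in [-L, L]$. The two end states are joined by a smooth flow.

\begin{Definition} \label{DP}
A \emph{shock--free profile} is a triple $(\tvr, \tvt, \tvu)$ on $[0,T] \times \Omega$, with $\tvr, \tvt > 0$, such that for some $\ell$ with $VT < \ell < L/3$:
\begin{itemize}
\item for $|x_1| \leq 3 \ell$ it coincides with a Riemann solution of Section \ref{RS};
\item on $[0,T] \times \{ |x_1| \geq \ell \}$ it is a $C^1$ solution of \eqref{I5}, with the pressure $\tp = p_M(\tvr, \tvt)$.
\end{itemize}
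\end{Definition}

Every Riemann solution of Section \ref{RS} with positive end temperatures extends to such a profile, for any $T$, if $L$ is large. Indeed, take smooth one--dimensional data $(\tp, \tvu, \ta)$ equal to the right state for $x_1 \leq -1$ and to the left state for $x_1 \geq 1$, with $\ta$ between its end values. The classical solution exists for a short time and stays constant for $x_1 \leq -2$ and $x_1 \geq 2$. Dilate space and time by a large factor and center the result at $x_1 = L$. In general, the flow in $|x_1| > 3\ell$ need not be planar.

\subsection{Weak solutions to the NSF system}

We fix $M \geq 1$ and consider measurable initial data with
\begin{equation} \label{M10}
\frac{1}{M} \leq \vr_0 \leq M, \quad \frac{1}{M} \leq \vt_0 \leq M, \quad |\vu_0| \leq M.
\end{equation}
A \emph{weak solution} is a triple $(\vr, \vt, \vu)$ with $\vr \geq 0$, $\vt > 0$ a.e.,
\[
\vr \in C_{\rm weak}([0,T]; L^\Gamma), \quad \vr \vu \in C_{\rm weak}([0,T]; L^{\frac{2 \Gamma}{\Gamma + 1}}), \quad \vu,\ \log \vt,\ \vt^{\frac{\beta}{2}} \in L^2(0,T; W^{1,2}),
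\]
and with the following properties.
\begin{itemize}
\item {\bf Equation of continuity.} Equation \eqref{I1} holds in the sense of distributions, $\vr(0) = \vr_0$, and
\begin{equation} \label{M11}
\partial_t B(\vr) + \Div (B(\vr) \vu) = \big( B(\vr) - \vr B'(\vr) \big) \Div \vu
\end{equation}
in the sense of distributions for any $B \in C^1[0, \infty)$ with compactly supported derivative.
\item {\bf Momentum equation.} Equation \eqref{I2} holds in the sense of distributions, and $(\vr \vu)(0) = \vr_0 \vu_0$.
\item {\bf Entropy inequality.} For any $\varphi \in C^1_c([0,T) \times \Omega)$, $\varphi \geq 0$,
\begin{align}
&- \intQ{ \Big[ \vr s\, \partial_t \varphi + \Big( \vr s \vu - \kappa \frac{K(\vt) \Grad \vt}{\vt} \Big) \cdot \Grad \varphi \Big] } - \intO{ \vr_0 s(\vr_0, \vt_0) \varphi(0) } \nonumber \\
&\qquad \geq \intQ{ \varphi \Big( \frac{\nu}{\vt} \mathbb{S} : \Grad \vu + \kappa \frac{K(\vt) |\Grad \vt|^2}{\vt^2} \Big) }. \label{M12}
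\end{align}
\item {\bf Total energy balance.} For a.a. $\tau \in (0,T)$,
\begin{equation} \label{M13}
\intO{ \Big( \frac{1}{2} \vr |\vu|^2 + \vr e \Big)(\tau) } = \intO{ \Big( \frac{1}{2} \vr_0 |\vu_0|^2 + \vr_0 e(\vr_0, \vt_0) \Big) }.
\end{equation}
\end{itemize}

This is the concept of Feireisl and Novotn\'y. For global existence with $b = 0$, $\beta = 3$, and sufficiently regular constitutive functions, see \cite[Chapter 3]{FN}; the periodic case with other exponents $\gamma$ is discussed in \cite{FLV}. A term $b \vr^2$ appears in the approximation scheme of \cite{FN}, but we do not prove existence for $b > 0$ here. Our theorem applies to every weak solution and uses no existence result.

\subsection{Main result}

\begin{Theorem}[\bf Stability of shock--free Riemann solutions] \label{MT}
Assume \eqref{M1}--\eqref{M5}. Let $(\tvr, \tvt, \tvu)$ be a shock--free profile and let $M \geq 1$. There is a constant $C$, depending only on the profile, $M$, and the constitutive functions $P, \mu, \eta, K$, with the following property.

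For any $\nu, a \in (0,1]$ and any $b \in [0,1]$ satisfying \eqref{M6}, there is $\kappa_0 = \kappa_0(\nu, a, b) > 0$ such that every weak solution of the NSF system with $0 < \kappa \leq \kappa_0$ and initial data \eqref{M10} satisfies
\begin{align}
&\esssup_{t \in (0,T)} \intO{ E \Big( \vr, \vt, \vu \,\Big|\, \tvr, \tvt, \tvu \Big) } \nonumber \\
&\qquad \leq C \left( \big\| (\vr_0, \vt_0, \vu_0) - (\tvr, \tvt, \tvu)(0) \big\|_{L^1(\Omega)} + a + b + \Big( \frac{\nu^2}{a} \Big)^{\frac{1}{5}} \right)^{\frac{1}{3}}. \label{M14}
\end{align}
In particular, let $a, b, \nu^2/a \to 0$ and $\kappa \leq \kappa_0(\nu, a, b)$, and let the initial data converge to $(\tvr, \tvt, \tvu)(0)$ in $L^1(\Omega)$. Then
\begin{equation} \label{M15}
(\vr,\ \vr \vu,\ p_M,\ \vr s_M) \to (\tvr,\ \tvr \tvu,\ \tp,\ \tvr \ts) \ \mbox{in}\ L^\infty(0,T; L^1(\Omega)), \qquad \vt \to \tvt \ \mbox{in measure}.
\end{equation}
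\end{Theorem}

\begin{Remark}
The choice $\nu = \varepsilon$, $a = \varepsilon^{3/2}$ is admissible both here and in \cite{FeNe}. For the mono--atomic gas, $\gamma = 5/3$, we may take $b = 0$ if $d = 2$. If $d = 3$, any $b > 0$ will do, however small compared with $\nu$ and $a$.
\end{Remark}

In what follows, $X \lesssim Y$ means $X \leq CY$ with $C$ independent of $\nu, \kappa, a, b$ and of the initial data \eqref{M10}. We always take $\kappa \leq 1$.

\section{Uniform bounds}
\label{U}

\subsection{Energy and entropy estimates}

Hypotheses \eqref{M3}, \eqref{M4} give
\begin{equation} \label{U1}
\vr^\gamma + \vr \vt \lesssim p_M, \qquad 0 \leq \vr s_M \lesssim \vr \big( 1 + |\log \vr| + \log^+ \vt \big) \lesssim 1 + p_M.
\end{equation}
Hence the energy balance \eqref{M13} implies
\begin{equation} \label{U2}
\esssup_{t \in (0,T)} \intO{ \big( \vr |\vu|^2 + p_M + a \vt^4 + b \vr^2 + \vr s \big) } \lesssim 1.
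\end{equation}
On the torus, integration by parts shows that $\| \Grad \vu + \Grad^t \vu - \frac{2}{d} \Div \vu\, \mathbb{I} \|^2_{L^2} \geq 2 \| \Grad \vu \|^2_{L^2}$. Taking $\varphi = \varphi(t)$ in \eqref{M12}, we get
\begin{equation} \label{U3}
\intQ{ \Big( \nu |\Grad \vu|^2 + \kappa \frac{K(\vt) |\Grad \vt|^2}{\vt^2} \Big) } \lesssim 1.
\end{equation}
Since $|\mathbb{S}| \lesssim (1 + \vt) |\Grad \vu|$, it follows that
\begin{equation} \label{U4}
\| \nu \mathbb{S} \|_{L^2(0,T; L^{4/3})} \lesssim \Big( \frac{\nu^2}{a} \Big)^{\frac{1}{4}}.
\end{equation}

\subsection{Bounds independent of the heat conductivity}

\begin{Lemma} \label{UL}
Let $\nu, a, b$ be fixed and let \eqref{M6} hold. Uniformly in $\kappa$ and in the data \eqref{M10},
\begin{equation} \label{U5}
\| \vr \|_{L^\infty(0,T; L^\Gamma)} + \| \vu \|_{L^2(0,T; W^{1,2})} + \| \vr s \|_{L^\infty(0,T; L^{4/3})} + \| \vr \|_{L^2((0,T) \times \Omega)} \leq C(\nu, a, b).
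\end{equation}
Moreover, $\kappa K(\vt) \Grad \vt / \vt \to 0$ in $L^1((0,T) \times \Omega)$ as $\kappa \to 0$.
\end{Lemma}

\begin{proof}
The first bound is contained in \eqref{U1}, \eqref{U2}. The total mass is bounded below and $\Gamma > 6/5$, so the mean value of $\vu$ is controlled by $\| \vr \vu \|_{L^1} + \| \Grad \vu \|_{L^2}$. This gives the second bound. The third follows from \eqref{U1}, as $\Gamma > 4/3$ and $\vt$ is bounded in $L^\infty(0,T; L^4)$.

The fourth bound is obvious for $\Gamma \geq 2$. For $\Gamma < 2$ it is the pressure estimate of Lions \cite{Li}, and we check that $\kappa$ does not enter. Let $r = 2 - \Gamma$, and let $B$ in \eqref{M11} satisfy $0 \leq z B'(z) \leq B(z) \leq (1 + z)^r$. Put $\bfphi = \Grad \Delta_x^{-1} B(\vr)$, where $\Delta_x^{-1}$ is applied after subtracting the mean value $\langle \cdot \rangle$. After mollification in $x$, this is an admissible test function in \eqref{I2}, and
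\begin{align}
\intQ{ p\, B(\vr) } &= \intQ{ \Big( p\, \langle B(\vr) \rangle + (\nu \mathbb{S} - \vr \vu \otimes \vu) : \Grad \bfphi - \vr \vu \cdot \partial_t \bfphi \Big) } \nonumber \\
&\quad + \Big[ \intO{ \vr \vu \cdot \bfphi } \Big]_{t=0}^{t=T}, \label{U6}
\end{align}
where
\[
\partial_t \bfphi = \Grad \Delta_x^{-1} \Big( - \Div (B(\vr) \vu) + (B(\vr) - \vr B'(\vr)) \Div \vu \Big).
\]
Set $(q, k) = (9, 6)$ if $d = 3$ and $(q, k) = (5, 10)$ if $d = 2$. By \eqref{M6},
\[
rq \leq \Gamma, \qquad \frac{1}{\Gamma} + \frac{2}{k} + \frac{1}{q} \leq 1, \qquad \frac{1}{2} - \frac{1}{d} \leq \frac{1}{k}.
\]
Thus $B(\vr)$ and $\Grad \bfphi$ are bounded in $L^\infty(0,T; L^q)$, $\bfphi$ is bounded, and $\vu$ is bounded in $L^2(0,T; L^k)$. By the Calder\'on--Zygmund and Sobolev inequalities, $\partial_t \bfphi$ is bounded in $L^2(0,T; L^j)$, $1/j = 1/q + 1/k$. By H\"older's inequality, \eqref{U4}, and $q \geq 4$, the right--hand side of \eqref{U6} is bounded independently of $B$ and $\kappa$. Letting $B \to (1 + z)^r$, we obtain the bound on $\vr^{\Gamma + r} = \vr^2$.

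For the last claim it suffices, by \eqref{U3}, to show that $\kappa \int_0^T \intO{ \vt^\beta } \dt \to 0$. Let $f = \vt^{\beta/2}$. The measure of $\{ f(t, \cdot) > N \}$ tends to zero as $N \to \infty$, uniformly in $t$ and $\kappa$, by the $L^4$ bound on $\vt$. Apply H\"older's and the Sobolev--Poincar\'e inequality to $(f - N)^+$. For any $h > 0$ this gives $\| f \|_{L^2}^2 \leq h \| \Grad f \|^2_{L^2} + C(h, a)$. Since $\kappa \int_0^T \| \Grad f \|^2_{L^2} \dt \lesssim 1$, the claim follows.
\end{proof}

\section{Vanishing heat conductivity}
\label{K}

In this section and the next, $\nu, a, b$ are fixed. We consider weak solutions $(\vr_n, \vt_n, \vu_n)$ with conductivities $\kappa_n \to 0$ and initial data $(\vr_{0,n}, \vt_{0,n}, \vu_{0,n})$ satisfying \eqref{M10}. We pass to subsequences without relabeling. Let $J \subset (0, \infty)$ be a compact interval that contains the values of $\ts$ and the values of $s_M$ on $[1/M, M]^2$.

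\subsection{The limit system}

We may assume that the total energies \eqref{M13} converge to a number $\mathfrak{E}$, and that
\[
\vr_{0,n} \to \vr_0, \quad \vr_{0,n} s_M(\vr_{0,n}, \vt_{0,n}) \to \vr_0 \sigma_0 \quad \mbox{weakly-(*) in}\ L^\infty(\Omega),
\]
where $\sigma_0$ takes values in $J$. By Section \ref{U} and equations \eqref{I1}, \eqref{I2},
\begin{align*}
&\vr_n \to \vr \ \mbox{in}\ C_{\rm weak}([0,T]; L^\Gamma), && \vr_n \vu_n \to \vm \ \mbox{in}\ C_{\rm weak}([0,T]; L^{\frac{2\Gamma}{\Gamma + 1}}), \\
&\vu_n \to \vu \ \mbox{weakly in}\ L^2(0,T; W^{1,2}), && \nu \mathbb{S}_n \to \mathbb{V} \ \mbox{weakly in}\ L^2(0,T; L^{4/3}), \\
&S_n = \vr_n s(\vr_n, \vt_n) \to S \ \mbox{weakly-(*) in}\ L^\infty(0,T; L^{4/3}).
\end{align*}
Here $\vr \in L^2((0,T) \times \Omega)$, $S \geq 0$, and $\mathbb{V}$ obeys the bound \eqref{U4}. As $L^\Gamma$ is compactly embedded in $W^{-1,2}$, we have $\vm = \vr \vu$.

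By \eqref{M12}, $\partial_t S_n$ is the sum of a non--negative measure of bounded mass and the divergence of a field bounded in $L^1$. The embedding $L^{4/3} \subset W^{-1,2}$ is also compact. The Aubin--Lions lemma, in its version for time derivatives that are measures, gives $S_n \to S$ in $L^2(0,T; W^{-1,2})$. Hence $S_n \vu_n \to S \vu$ weakly. The heat flux disappears by Lemma \ref{UL}, and we arrive at
\begin{equation} \label{K1}
- \intQ{ S (\partial_t \varphi + \vu \cdot \Grad \varphi) } \geq \intO{ \vr_0 \sigma_0 \varphi(0) }
\end{equation}
for all $\varphi \in C^1_c([0,T) \times \Omega)$, $\varphi \geq 0$.

Finally, weakly-(*) in $L^\infty(0,T; \mathcal{M}(\Omega))$,
\[
\vr_n \vu_n \otimes \vu_n \to \mathcal{K}, \quad p_M(\vr_n, \vt_n) \to \mathcal{P}, \quad a \vt_n^4 \to \mathcal{R}, \quad b \vr_n^2 \to \mathcal{B}.
\]
By convexity, $\mathcal{K} - \vr \vu \otimes \vu$ is positive semi--definite. The pair $(\vr, \vu)$ solves \eqref{I1}, and
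\begin{gather}
\partial_t \vm + \Div \mathcal{K} + \Grad \Big( \mathcal{P} + \frac{1}{3} \mathcal{R} + \mathcal{B} \Big) = \Div \mathbb{V}, \label{K2} \\
\int_\Omega \D \Big( \frac{1}{2} \mathrm{tr}\, \mathcal{K} + \frac{\mathcal{P}}{\gamma - 1} + \mathcal{R} + \mathcal{B} \Big) = \mathfrak{E} \quad \mbox{for a.a.}\ t. \label{K3}
\end{gather}

\subsection{Transport of the initial entropy}

We mollify in $x$ with the kernel $\chi(z) = c_d \exp ( - \sqrt{1 + |z|^2} )$ of unit mass, which satisfies $|\nabla \chi| \leq \chi$. For a periodic function $f$ we write $f_h = f * \chi_h$, $\chi_h = h^{-d} \chi(\cdot / h)$, and
\begin{equation} \label{K4}
R_h[f; \vv] = \Div \big( f_h \vv - (f \vv)_h \big) = f_h \Div \vv + \int_{R^d} f(y) \big( \vv(x) - \vv(y) \big) \cdot \nabla \chi_h (x - y) \dy.
\end{equation}
We recall the commutator lemma of \cite{DL}, whose proof applies to this rapidly decaying kernel. Let $\vv \in L^2(0,T; W^{1,2})$. As $h \to 0$, $R_h[f; \vv]$ tends to zero in $L^1((0,T) \times \Omega)$ if $f \in L^2$, and in $L^2$ if $f \in L^\infty$. For smooth $\vv$ it tends to zero in $L^1$ for any $f \in L^1$.

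Let $\sigma$ be a distributional solution, with values in $J$, of
\[
\partial_t \sigma + \Div (\sigma \vu) - \sigma \Div \vu = 0, \quad \sigma(0) = \sigma_0.
\]
It is obtained as a weak-(*) limit of the solutions with smoothed velocities. By the commutator lemma, $\partial_t \sigma_h + \vu \cdot \Grad \sigma_h \to 0$ in $L^2$. Test \eqref{I1} with $\varphi F(\sigma_h)$ and use $\vr \in L^2$. This yields
\begin{equation} \label{K5}
\partial_t (\vr F(\sigma)) + \Div (\vr F(\sigma) \vu) = 0, \quad (\vr F(\sigma))(0) = \vr_0 F(\sigma_0) \quad \mbox{for any}\ F \in C^1(J).
\end{equation}
We identify $\vr F(\sigma)$ with its representative in $C_{\rm weak}([0,T]; L^\Gamma)$.

\subsection{A comparison principle}

\begin{Lemma}[\bf Comparison principle] \label{CL}
Let $d = 2,3$ and $\vu \in L^2(0,T; W^{1,2})$. Let $0 \leq Y \in L^2((0,T) \times \Omega)$ solve $\partial_t Y + \Div (Y \vu) = 0$ with $Y(0) = Y_0 \in L^\infty(\Omega)$. Let $0 \leq S \in L^\infty(0,T; L^{4/3})$ satisfy \eqref{K1} with $Y_0$ in place of $\vr_0 \sigma_0$. Then $S \geq Y$ a.e.
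\end{Lemma}

The fact that positivity allows one to go beyond the DiPerna--Lions range was found by Bru\'e, Colombo, and De Lellis \cite{BCD}, for velocities with bounded divergence. We need an endpoint statement for supersolutions with unbounded divergence, and we give a direct proof.

\begin{proof}
{\bf Step 1.} We claim that
\begin{equation} \label{K6}
\intQ{ 1_{\{ S_h \leq N \}} \big| R_h[S; \vu] \big| } \to 0 \ \mbox{as}\ h \to 0, \quad \mbox{for any fixed}\ N.
\end{equation}
In \eqref{K4} we write $S = S^{1/3} S^{2/3}$ and use $|\nabla \chi_h| \leq \chi_h / h$. H\"older's inequality with exponents $3, 2, 6$ gives
\begin{equation} \label{K7}
|R_h[S; \vv]| \leq S_h |\Div \vv| + (S_h)^{\frac{1}{3}} \big( (S^{\frac{4}{3}})_h \big)^{\frac{1}{2}} G_h, \quad G_h(x) = \frac{1}{h} \Big( \int_{R^d} |\vv(x) - \vv(y)|^6 \chi_h(x - y) \dy \Big)^{\frac{1}{6}}.
\end{equation}
Denote by $\langle \cdot \rangle_{x,r}$ the average over the ball of center $x$ and radius $r$. As $d \leq 3$, the Sobolev--Poincar\'e inequality yields
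\[
\big\langle |\vv - \vv(x)|^6 \big\rangle_{x,r}^{1/6} \lesssim r \big\langle |\Grad \vv|^2 \big\rangle_{x,r}^{1/2} + \big| \vv(x) - \langle \vv \rangle_{x,r} \big|.
\]
As functions of $x$, both terms on the right have $L^2(\Omega)$ norm $\lesssim r \| \Grad \vv \|_{L^2}$. Since $\chi_h(z) \lesssim h^{-d} \sum_{j \geq 1} e^{-j} 1_{\{ |z| < jh \}}$, we find
\[
\| G_h \|_{L^2} \lesssim \sum_{j \geq 1} (e^{-j} j^d)^{\frac{1}{6}}\, j\, \| \Grad \vv \|_{L^2} \lesssim \| \Grad \vv \|_{L^2}.
\]
Together with \eqref{K7}, this shows that
\[
\intQ{ 1_{\{ S_h \leq N \}} \big| R_h[S; \vv] \big| } \leq C(N, S) \| \Grad \vv \|_{L^2((0,T) \times \Omega)}
\]
uniformly in $h$. The commutator is linear in $\vv$ and tends to zero for smooth $\vv$. Thus \eqref{K6} follows by density.

{\bf Step 2.} Let $\mathcal{T}$ be smooth and concave on $[0, \infty)$, with $\mathcal{T}(z) = z$ for $z \leq 1$ and $\mathcal{T}(z) = 2$ for $z \geq 3$. Put $\mathcal{T}_k(z) = k \mathcal{T}(z/k)$ and $W = \mathcal{T}_k(Y_h) - S_h$. We have $0 \leq \mathcal{T}_k' \leq 1$ and $0 \leq \mathcal{T}_k(z) - z \mathcal{T}_k'(z) \leq z 1_{\{ z > k \}}$. Therefore
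\[
\partial_t W + \Div (W \vu) \leq |R_h[Y; \vu]| + |R_h[S; \vu]| + Y_h 1_{\{ Y_h > k \}} |\Div \vu|, \qquad W(0+) \leq 0.
\]
The function $W$ is smooth in $x$. For each $x$, it is the sum of an absolutely continuous and a non--increasing function of $t$. Hence $W^+$ satisfies the same inequality with the right--hand side multiplied by $1_{\{ W > 0 \}}$. On the set $\{ W > 0 \}$ we have $S_h \leq 2k$. We integrate, let $h \to 0$, and use \eqref{K6} and the commutator lemma:
\[
\intO{ \big( \mathcal{T}_k(Y) - S \big)^+ (\tau) } \leq \big\| Y 1_{\{ Y \geq k \}} \big\|_{L^2((0,T) \times \Omega)} \| \Div \vu \|_{L^2((0,T) \times \Omega)} \quad \mbox{for a.a.}\ \tau.
\]
It remains to let $k \to \infty$.
\end{proof}

By \eqref{K1} and \eqref{K5}, the lemma applies to $Y = \vr \sigma$. Thus
\begin{equation} \label{K8}
S \geq \vr \sigma \quad \mbox{a.e. in}\ (0,T) \times \Omega.
\end{equation}

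\subsection{Lower bound for the internal energy}

Put
\[
\alpha = A(\sigma), \qquad c_0 = \min \Big\{ \frac{1}{2}, \frac{1}{3(\gamma - 1)} \Big\},
\]
and let $I \subset (0, \infty)$ be a compact interval containing the values of $\tp$ and $2 \tp$.

\begin{Lemma} \label{HL}
There is $C_0$, independent of $\nu, a, b$, such that for any continuous $\overline{p} : [0,T] \times \Omega \to I$,
\begin{equation} \label{K9}
\mathcal{H}[\overline{p}] \equiv \frac{\mathcal{P}}{\gamma - 1} + c_0 \mathcal{R} + C_0 a - \vr \alpha^2\, \Pi(\overline{p}) + \overline{p} \geq 0
\end{equation}
in the sense of measures.
\end{Lemma}

\begin{proof}
Choose $C_0 \geq 0$ so that $\frac{4}{3} \vt^3 \max_{I \times J} \Theta \leq c_0 \vt^4 + C_0$ for all $\vt > 0$. Let $\overline{\sigma}$ be continuous with values in $J$. The non--negativity of \eqref{M9}, with the reference pressure $\overline{p}$ and entropy $\overline{\sigma}$, gives
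\[
\frac{p_M(\vr_n, \vt_n)}{\gamma - 1} + c_0 a \vt_n^4 + C_0 a \geq \vr_n A(\overline{\sigma})^2\, \Pi(\overline{p}) - \overline{p} + \Theta(\overline{p}, \overline{\sigma}) (S_n - \vr_n \overline{\sigma}).
\]
Let $n \to \infty$. The right--hand side becomes an integrable function, so we may then let $\overline{\sigma} \to \sigma$ a.e. The last term is non--negative in the limit by \eqref{K8}.
\end{proof}

\section{Relative energy estimates}
\label{R}

We may suppose that the limit
\begin{equation} \label{R0}
\omega = \lim_{n \to \infty} \big\| (\vr_{0,n}, \vt_{0,n}, \vu_{0,n}) - (\tvr, \tvt, \tvu)(0) \big\|_{L^1} + a + b + \Big( \frac{\nu^2}{a} \Big)^{\frac{1}{5}}
\end{equation}
exists. Throughout this section we assume $\omega \leq 1$.

\subsection{Smoothing the fans}

Set
\[
\delta = \frac{\ell - VT}{2} \Big( \frac{\nu^2}{a} \Big)^{\frac{1}{5}}.
\]
Following \cite{MN}, we replace each fan by an exact smooth simple wave. The states in the left fan are parametrized by the characteristic speed $\lambda = u - c \in [\lambda_-, \lambda_+]$. Any smooth solution of $\partial_t \lambda + \lambda \partial_{x_1} \lambda = 0$ with values in this interval gives a solution of \eqref{I5}. We take a smooth non--decreasing initial value, with slope $\lesssim 1/\delta$, equal to $\lambda_-$ for $x_1 \leq - 2 \delta$ and to $\lambda_+$ for $x_1 \geq - \delta$. Then $0 \leq \partial_{x_1} \lambda \lesssim 1/(t + \delta)$. By $L^1$ contraction, the distance to the centered fan stays $\lesssim \delta$. The right fan is treated in the same way on $[\delta, 2 \delta]$.

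The new waves remain in $|x_1| \leq \ell$ and do not meet the contact $x_1 = u_* t$. We denote the new velocity and pressure by $\hu$ and $\hp$, and put
\[
\hP = \Pi(\hp), \quad \widehat{\vt} = \Theta(\hp, \ts), \quad \hD = \partial_t + \hu \cdot \Grad.
\]
The functions $\ts$ and $\ta$ are unchanged. Now $\hu, \hp \in C^1([0,T] \times \Omega)$, and
\begin{equation} \label{R1}
\sup_{t \in [0,T]} \big\| (\hu, \hp) - (\tvu, \tp) \big\|_{L^1} \lesssim \delta, \qquad \| \Grad \hu \|_{L^2(0,T; L^4)} \lesssim \Big( \int_0^T \frac{\dt}{(t + \delta)^{3/2}} \Big)^{\frac{1}{2}} \lesssim \delta^{- \frac{1}{4}}.
\end{equation}
By \eqref{M7}, the Euler system takes the form
\begin{equation} \label{R2}
\hD \hu = - \ta^2 \Grad \hP, \quad \hD \hp = - \gamma \hp\, \Div \hu, \quad \hD \hP = - (\gamma - 1) \hP\, \Div \hu,
\end{equation}
and $\hD \ta = 0$ away from the contact. In a simple wave $|\mathrm{d}p| = \vr c\, |\mathrm{d}u|$, and $c^2 = (\gamma - 1) A^2 \Pi$. Thus for $|x_1| \leq \ell$ we have $\hu = \widehat{u}(t, x_1) \mathbf{e}_1$ with
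\begin{equation} \label{R3}
\partial_{x_1} \widehat{u} \geq 0, \qquad \ta\, \partial_{x_1} \hP = \mp \sqrt{(\gamma - 1) \hP}\ \partial_{x_1} \widehat{u}.
\end{equation}
The upper sign holds to the left of the contact and the lower sign to the right.

\subsection{A weighted relative energy}

The profile is constant in each of the two layers $\ell \leq |x_1| \leq 3 \ell$, and $VT < \ell$. We can therefore fix $\zeta \in C^1([0,T] \times \Omega)$, independent of $\delta$, such that
\[
0 \leq \zeta \leq 1, \quad \zeta = 0 \ \mbox{for}\ |x_1| \leq \ell, \quad \zeta = 1 \ \mbox{for}\ |x_1| \geq 3 \ell, \quad \hD \zeta = 0.
\]
Our weight is
\begin{equation} \label{R4}
g = (1 - \zeta^2) \big( \hP - \Pi(p_*) \big) + \zeta^2.
\end{equation}
Since $\hp \geq p_*$ for $|x_1| \leq 3 \ell$, we have $g \geq \zeta^2 \geq 0$. Moreover, $g$ vanishes in a neighborhood of the contact. Hence $g$, $g \ta$, and $g \ta^2$ are of class $C^1$, although $\ta$ jumps. Define
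\[
\mathcal{E}(t) = \mathfrak{E} + \intO{ \Big( - \vm \cdot \hu + \frac{1}{2} \vr |\hu|^2 - \vr \alpha^2 \hP + \hp + C_0 a + g \vr (\alpha - \ta)^2 \Big) }.
\]
We also introduce
\[
\vw = \vu - \hu, \qquad \mathcal{W} = \mathcal{K} - \vr \vu \otimes \vu + \vr \vw \otimes \vw \geq \vr \vw \otimes \vw, \qquad \mathcal{H} = \mathcal{H}[\hp].
\]
By \eqref{K3}, for a.a. $t$ the functional is a sum of non--negative terms:
\begin{equation} \label{R5}
\mathcal{E} = \int_\Omega \D \Big( \frac{1}{2} \mathrm{tr}\, \mathcal{W} + \mathcal{H} + (1 - c_0) \mathcal{R} + \mathcal{B} \Big) + \intO{ g \vr (\alpha - \ta)^2 }.
\end{equation}
The inequality $\mathcal{H}[2 \hp] \geq 0$ reads $\mathcal{H} \geq \vr \alpha^2 (\Pi(2 \hp) - \Pi(\hp)) - \hp$. Consequently,
\begin{equation} \label{R5a}
\vr \lesssim 1 + \mathcal{H}.
\end{equation}

\subsection{Relative energy balance}

Test \eqref{K2} with $\hu$ and the equation of continuity with $\frac{1}{2} |\hu|^2$. Using \eqref{R2}, we get
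\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t} \intO{ \Big( - \vm \cdot \hu + \frac{1}{2} \vr |\hu|^2 \Big) } &= - \int_\Omega \Grad \hu : \mathrm{d} \mathcal{W} - \int_\Omega \Div \hu \D \Big( \mathcal{P} + \frac{1}{3} \mathcal{R} + \mathcal{B} \Big) \\
&\quad + \intO{ \big( \vr\, \ta^2\, \vw \cdot \Grad \hP + \mathbb{V} : \Grad \hu \big) }.
\end{align*}
Next, \eqref{K5} with $F = 1, A, A^2$, together with \eqref{R2}, gives
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t} \intO{ \big( - \vr \alpha^2 \hP + \hp \big) } &= \intO{ \Big( (\gamma - 1) (\vr \alpha^2 \hP - \hp) \Div \hu - \vr \alpha^2 \vw \cdot \Grad \hP \Big) }, \\
\frac{\mathrm{d}}{\mathrm{d}t} \intO{ g \vr (\alpha - \ta)^2 } &= \intO{ \vr \Big( (\alpha - \ta)^2 (\hD g + \vw \cdot \Grad g) - 2 g (\alpha - \ta) \vw \cdot \Grad \ta \Big) }.
\end{align*}
The pressure terms combine into
\[
\mathcal{P} + \frac{1}{3} \mathcal{R} + \mathcal{B} - (\gamma - 1) (\vr \alpha^2 \hP - \hp) = \mathcal{Q} - (\gamma - 1) C_0 a,
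\]
where
\[
\mathcal{Q} = (\gamma - 1) \mathcal{H} + \Big( \frac{1}{3} - (\gamma - 1) c_0 \Big) \mathcal{R} + \mathcal{B} \geq 0, \qquad \int_\Omega \D \mathcal{Q} \lesssim \mathcal{E}.
\]
The constant $(\gamma - 1) C_0 a$ does not contribute, as $\Div \hu$ has zero mean. Thus $\mathcal{E}$ is absolutely continuous, and
\begin{equation} \label{R6}
\frac{\mathrm{d} \mathcal{E}}{\mathrm{d}t} = - \int_\Omega \Grad \hu : \mathrm{d} \mathcal{W} - \int_\Omega \Div \hu \D \mathcal{Q} + \intO{ \vr\, \Phi } + \intO{ \mathbb{V} : \Grad \hu },
\end{equation}
where
\[
\Phi = - (\alpha^2 - \ta^2)\, \vw \cdot \Grad \hP + (\alpha - \ta)^2 (\hD g + \vw \cdot \Grad g) - 2 g (\alpha - \ta)\, \vw \cdot \Grad \ta.
\]

\subsection{Cancellation in the fans}

We estimate the first three integrals in \eqref{R6} separately in three regions.

{\bf The region $|x_1| \leq \ell$.} Here the derivatives of the profile are not bounded uniformly in $\delta$. By \eqref{R3},
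\[
- \Div \hu\ \mathcal{Q} \leq 0, \qquad - \Grad \hu : \mathcal{W} \leq - \vr\, w_1^2\, \partial_{x_1} \widehat{u}.
\]
Furthermore, $g = \hP - \Pi(p_*)$ and $g \Grad \ta = 0$. Since $(\alpha - \ta)^2 - (\alpha^2 - \ta^2) = - 2 \ta (\alpha - \ta)$, equations \eqref{R2} give
\[
\Phi = - 2 (\alpha - \ta)\, w_1\, \ta\, \partial_{x_1} \hP - (\gamma - 1) \hP (\alpha - \ta)^2\, \partial_{x_1} \widehat{u}.
\]
The relation \eqref{R3} now completes the square:
\begin{equation} \label{R7}
- \vr\, w_1^2\, \partial_{x_1} \widehat{u} + \vr\, \Phi = - \vr\, \partial_{x_1} \widehat{u}\, \Big( w_1 \mp \sqrt{(\gamma - 1) \hP}\ (\alpha - \ta) \Big)^2 \leq 0.
\end{equation}
So this region gives a non--positive contribution, whatever the strengths of the waves.

{\bf The region $\ell < |x_1| < 3 \ell$.} The profile is locally constant, $\hD g = 0$, and $|\Grad g| \lesssim \zeta \leq \sqrt{g}$. As $\alpha$ is bounded, the only remaining term satisfies
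\[
\vr (\alpha - \ta)^2 |\vw \cdot \Grad g| \lesssim \vr |\vw|^2 + g \vr (\alpha - \ta)^2.
\]

{\bf The region $|x_1| \geq 3 \ell$.} Here $g = 1$, and the derivatives of $\hu$, $\hP$, $\ta$ are bounded. Hence $|\Phi| \lesssim |\vw|^2 + g (\alpha - \ta)^2$, and all three integrals are $\lesssim \mathcal{E}$ by \eqref{R5}.

Altogether,
\[
\frac{\mathrm{d} \mathcal{E}}{\mathrm{d}t} \leq C \mathcal{E} + \intO{ \mathbb{V} : \Grad \hu }.
\]
By \eqref{U4}, \eqref{R1}, and the choice of $\delta$,
\[
\intQ{ |\mathbb{V} : \Grad \hu| } \lesssim \Big( \frac{\nu^2}{a} \Big)^{\frac{1}{4}} \delta^{- \frac{1}{4}} \lesssim \omega.
\]
It remains to estimate $\mathcal{E}(0)$. At $t = 0$, the bounds \eqref{M10} and \eqref{R1} give
\begin{align*}
\mathfrak{E} + \intO{ \Big( - \vm \cdot \hu + \frac{1}{2} \vr |\hu|^2 \Big) } &= \lim_{n \to \infty} \intO{ \Big( \frac{1}{2} \vr_{0,n} |\vu_{0,n} - \hu|^2 + \vr_{0,n} e(\vr_{0,n}, \vt_{0,n}) \Big) } \\
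&\leq \intO{ \frac{\tp}{\gamma - 1} } + C \omega.
\end{align*}
By weak lower semi--continuity of the norm, applied to $\vr_0$ and $\vr_0 \sigma_0$,
\begin{equation} \label{R8}
\| \vr_0 - \tvr(0) \|_{L^1} + \| \sigma_0 - \ts(0) \|_{L^1} \lesssim \omega.
\end{equation}
Since $\frac{\tp}{\gamma - 1} - \tvr\, \ta^2\, \Pi(\tp) + \tp = 0$ by \eqref{M7}, we conclude that $\mathcal{E}(0) \lesssim \omega$. Gronwall's lemma yields
\begin{equation} \label{R9}
\sup_{t \in [0,T]} \mathcal{E}(t) \lesssim \omega.
\end{equation}

\subsection{The contact discontinuity}

Because $g$ vanishes between the fans, \eqref{R9} does not yet control the entropy there. Let $r = \ell \omega^{1/3}$. Choose $\psi_0 \in C^1(\Omega)$, depending only on $x_1$, with
\[
0 \leq \psi_0 \leq 1, \quad \psi_0 = 0 \ \mbox{near}\ x_1 = 0, \quad \psi_0 = 1 \ \mbox{for}\ |x_1| \geq r, \quad |\Grad \psi_0| \lesssim \frac{1}{r}.
\]
Let $\psi$ solve $\hD \psi = 0$, $\psi(0) = \psi_0$. The trajectories $X(t, x_1)$ of $\hu$ starting from $|x_1| \leq r$ stay in the planar part of the profile. By \eqref{R2},
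\[
\partial_{x_1} X = \Big( \frac{\hp(0, x_1)}{\hp(t, X)} \Big)^{\frac{1}{\gamma}},
\]
which lies between two positive constants. Thus $|\Grad \psi| \lesssim 1/r$, the function $\psi$ vanishes near the contact, and $\psi = 1$ outside a layer $\Sigma_t$ of volume $\lesssim r$. By \eqref{R5a} and \eqref{R9},
\begin{equation} \label{R10}
\int_{\Sigma_t} \vr \dx \lesssim r + \omega \lesssim r \quad \mbox{for a.a.}\ t.
\end{equation}
Equation \eqref{K5} gives
\[
\frac{\mathrm{d}}{\mathrm{d}t} \intO{ \psi \vr (\alpha - \ta)^2 } = \intO{ \vr \Big( (\alpha - \ta)^2\, \vw \cdot \Grad \psi - 2 \psi (\alpha - \ta)\, \vw \cdot \Grad \ta \Big) } \lesssim \frac{1}{r} r^{\frac{1}{2}} \mathcal{E}^{\frac{1}{2}} + \mathcal{E} \lesssim \omega^{\frac{1}{3}}.
\]
We used that $\psi \Grad \ta$ is supported where $g = 1$. The initial value of the integral on the left is $\lesssim \omega$ by \eqref{R8}. Adding the contribution \eqref{R10} of the layer and recalling that $A' > 0$, we obtain the following result.

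\begin{Proposition} \label{RP}
If $\omega \leq 1$, then for a.a. $t \in (0,T)$,
\[
\mathcal{E}(t) \lesssim \omega, \qquad \intO{ \vr (\sigma - \ts)^2 } \lesssim \omega^{\frac{1}{3}}.
\]
\end{Proposition}

\section{Proof of Theorem \ref{MT}}
\label{P}

\begin{proof}
Fix $\nu, a, b$. We first show that any sequence as in Sections \ref{K} and \ref{R} satisfies
\begin{equation} \label{P1}
\limsup_{n \to \infty}\ \esssup_{t \in (0,T)} \intO{ E \Big( \vr_n, \vt_n, \vu_n \,\Big|\, \tvr, \tvt, \tvu \Big) } \leq C_1 \omega^{\frac{1}{3}},
\end{equation}
with $C_1$ independent of $\nu, a, b$ and of the sequence. For $\omega > 1$ this follows from \eqref{U2}, so let $\omega \leq 1$.

{\bf Step 1.} Consider
\[
\mathcal{F}(t) = \mathfrak{E} + \intO{ \Big( - \vm \cdot \tvu + \frac{1}{2} \vr |\tvu|^2 - \vr\, \ta^2\, \Pi(\tp) + \tp - \tvt (\vr \sigma - \vr \ts) \Big) }.
\]
The profile is bounded and continuous in time with values in $L^q(\Omega)$ for all $q < \infty$. The functions $\vr$, $\vm$, $\vr \sigma$ are weakly continuous. Hence $\mathcal{F} \in C[0,T]$.

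By \eqref{R5a}, $\vr + |\vm| \lesssim 1 + \mathcal{H} + \vr |\vw|^2$. In view of \eqref{R1}, replacing $(\tvu, \tp, \tvt)$ by $(\hu, \hp, \widehat{\vt})$ therefore changes $\mathcal{F}$ by at most $C(\delta + \mathcal{E})$. Comparing with the definition of $\mathcal{E}$, we get for a.a. $t$
\[
\mathcal{F} \leq C (\delta + \mathcal{E}) + \intO{ \vr \Big( A(\sigma)^2 \hP - A(\ts)^2 \hP - \widehat{\vt} (\sigma - \ts) \Big) }.
\]
By \eqref{M8} and Taylor's formula, the bracket is $\lesssim (\sigma - \ts)^2$. Proposition \ref{RP} and the continuity of $\mathcal{F}$ yield
\begin{equation} \label{P2}
\mathcal{F}(t) \lesssim \omega^{\frac{1}{3}} \quad \mbox{for all}\ t \in [0,T].
\end{equation}

{\bf Step 2.} Choose times $t_n$ at which the essential supremum in \eqref{P1} is attained up to $1/n$. We may require that \eqref{U2} and \eqref{M13} hold at $t_n$, and that $t_n$ is a Lebesgue point of $S_n : (0,T) \to L^{4/3}$. Along a subsequence realizing the upper limit, we may assume that $t_n \to t_* \in [0,T]$ and $S_n(t_n) \to S_*$ weakly in $L^{4/3}$. We claim that
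\begin{equation} \label{P3}
S_* \geq (\vr \sigma)(t_*).
\end{equation}
Let $0 \leq \varphi \in C^1(\Omega)$. The fluxes $S_n \vu_n$ are bounded in $L^2(0,T; L^1)$, and the heat flux vanishes by Lemma \ref{UL}. Thus \eqref{M12} implies
\[
\intO{ \varphi S_n(t_n) } \geq \intO{ \varphi S_n(t) } - C(\varphi, \nu, a, b) (t_n - t)^{\frac{1}{2}} - o(1),
\]
for a.a. $t < t_n$, and also for $t = 0$ with the initial entropy on the right. If $t_* = 0$, the choice $t = 0$ gives \eqref{P3}. If $t_* > 0$, average over $t \in (t_* - 2h, t_* - h)$, let $n \to \infty$, and use \eqref{K8}. Then \eqref{P3} follows as $h \to 0$, by the weak continuity of $\vr \sigma$.

{\bf Step 3.} We insert the energy balance \eqref{M13} in \eqref{M9}, discard $b \vr_n^2$, and use $\frac{4a}{3} \tvt \vt_n^3 - a \vt_n^4 \lesssim a$. At time $t_n$ this gives
\begin{align*}
&\intO{ E \Big( \vr_n, \vt_n, \vu_n \,\Big|\, \tvr, \tvt, \tvu \Big) } \\
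&\quad \leq \mathfrak{E} + o(1) + Ca + \intO{ \Big( - \vr_n \vu_n \cdot \tvu + \frac{1}{2} \vr_n |\tvu|^2 - \vr_n \ta^2\, \Pi(\tp) + \tp - \tvt (S_n - \vr_n \ts) \Big) }.
\end{align*}
The sequences $\vr_n$ and $\vr_n \vu_n$ converge weakly, uniformly in time. By \eqref{P3}, the upper limit of the right--hand side is at most $\mathcal{F}(t_*) + Ca$. Hence \eqref{P1} follows from \eqref{P2}.

{\bf Step 4.} We take $C = 2 C_1$. Suppose that no $\kappa_0(\nu, a, b)$ has the property stated in the theorem. Then there are weak solutions with $\kappa_n \to 0$ and data \eqref{M10} that violate \eqref{M14}. Along a subsequence, \eqref{P1} gives $2 C_1 \omega^{1/3} \leq C_1 \omega^{1/3}$. This is impossible, as $\omega \geq a > 0$. Thus \eqref{M14} holds. The convergence \eqref{M15} follows from \eqref{M14} and the coercivity of the relative energy recalled after \eqref{M9}.
\end{proof}

\end{document}
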